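\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prob}[thm]{Problem}
\def\ca{\circlearrowright}
\def\GG{\mathcal G}

\begin{document}
\title{Bounded Saturation of Ordered Matchings is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The saturation function of an ordered graph is either bounded or linear. For permutation matrices, Berendsohn found a simple criterion that separates the two cases. Finding the corresponding characterization for ordered perfect matchings is an open problem of Bo\v skovi\'c and Keszegh.

We prove that no effective characterization exists: it is undecidable whether a single given ordered perfect matching has bounded saturation function. The same holds for cyclically ordered matchings.

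In contrast, for almost all ordered matchings the saturation function is bounded exactly when some edge joins two consecutive vertices, so the proportion of bounded ones tends to $1-1/e$. We also give a matching whose ordered saturation function is bounded and whose cyclic one is linear, answering another problem of Bo\v skovi\'c and Keszegh.
\end{abstract}

\section{Introduction}

Saturation problems, which go back to Erd\H os, Hajnal and Moon \cite{ehm}, ask how sparse a maximal structure avoiding a given substructure can be. The first thing to settle in any such problem is which forbidden structures give a bounded answer. We study this for the sparsest ordered graphs, those in which every vertex has degree one.

\subsection{Saturation functions}

An \emph{ordered} (resp.\ \emph{cyclically ordered}) graph has a linear (resp.\ cyclic) order on its vertices, and copies must respect this order. Every ordered graph can also be regarded as cyclically ordered. A \emph{matching} always means a perfect matching. A \emph{minedge} of a matching is an edge joining consecutive vertices.

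A host graph $H$ \emph{saturates} $G$ if it has no copy of $G$, but gains one whenever a missing edge is added. The least number of edges of such a host on $n$ vertices is denoted by $sat_<(n,G)$ in the ordered case and by $sat_\ca(n,G)$ in the cyclic case.

\subsection{A brief history}

K\'aszonyi and Tuza \cite{kt} proved that an unordered graph has bounded saturation function if it has an isolated edge, and linear saturation function otherwise. Fulek and Keszegh \cite{fk} proved the same dichotomy of orders of magnitude for $0$-$1$ matrices, and asked if an algorithm can tell the two cases apart (see also \cite{bdgg}). For permutation matrices the picture is complete. Geneson \cite{gen} showed that almost all of them have bounded saturation function (see also \cite{b1}), and Berendsohn \cite{b2} showed that this happens exactly for the indecomposable ones.

Bo\v skovi\'c and Keszegh \cite{bk} proved that each of $sat_<(n,G)$ and $sat_\ca(n,G)$ is either $O(1)$ or $\Theta(n)$. They raised the decision problem in both settings and concentrated on matchings, the analogues of permutation matrices. They found several sufficient conditions for linearity, such as having no minedge, and infinite families of bounded examples. They list the characterization of ordered matchings as open in \cite{bk2}.

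Other questions about permutation patterns are known to be undecidable \cite{br,gp}. Those results use a finite family of forbidden patterns, while we have only one.

\subsection{Our results}

Our main result, Theorem \ref{thm:main} in Section \ref{sec:main}, reduces the halting problem to the question whether one matching has bounded saturation function. The same matching works in the ordered and the cyclic case. Thus Berendsohn's theorem has no effective analogue for matchings, and the decision problems of \cite{bk} are unsolvable already for graphs of maximum degree one.

In Section \ref{sec:random} we determine the order of magnitude of $sat_<$ for almost all matchings. In Section \ref{sec:cyclic} we show that $sat_\ca(n,G)=O(sat_<(n,G))$ can fail, which answers a problem from \cite{bk}. Section \ref{sec:discussion} contains open problems.

\section{Saturation of ordered matchings}\label{sec:main}

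We write $H(x,y)$ for the subgraph of $H$ induced by the vertices strictly between $x$ and $y$. An edge $xy$ \emph{covers} the subgraphs of $H(x,y)$, so covering is always strict. Two edges \emph{cross} if their four endvertices are distinct and alternate. A \emph{$k$-rainbow} is a sequence of $k$ edges, each covering the next. The matching $L_t$ has the edges $(2i-1)(2i)$ for $i=1,\dots,t$. We describe ordered graphs by listing their parts from left to right.

A \emph{two-counter machine} has finitely many states, including an initial state $q_0$ and a halting state, and two counters which start at zero. For each non-halting state $q$ and each $J\subseteq\{1,2\}$ it has a rule, applied when the state is $q$ and $J$ is the set of counters equal to zero. The rule gives the next state $q'$ and increments $\Delta_1,\Delta_2\in\{-1,0,1\}$, with $\Delta_j\ge0$ for $j\in J$. It is undecidable whether such a machine halts \cite{min}.

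\begin{thm}\label{thm:main}
From a two-counter machine one can compute an ordered matching $M$ with the following property. If the machine halts, then $sat_<(n,M)$ and $sat_\ca(n,M)$ are both $O(1)$. Otherwise both are $\Theta(n)$.
\end{thm}

Following \cite{fk,b1,bk}, we certify boundedness by witnesses. A \emph{witness} for a matching $M$ is an ordered graph $H$ on at least two vertices with an isolated vertex $v$, such that $H$ avoids $M$ and $H+vw$ contains $M$ for every vertex $w\ne v$. The next lemma is essentially from \cite{bk}.

\begin{lem}\label{lem:witness}
A matching $M$ has a witness if and only if $sat_<(n,M)=O(1)$. If some witness avoids $M$ also cyclically, then $sat_\ca(n,M)=O(1)$.
\end{lem}
\begin{proof}
A large saturating host with $O(1)$ edges is a witness. Conversely, take a witness and replace $v$ by an interval of isolated vertices. Any new edge meeting this interval creates $M$. (For an edge inside the interval, use the copy obtained by joining $v$ to a vertex next to it.) Hence saturating the graph greedily adds only $O(1)$ edges, in either setting.
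\end{proof}

\begin{cor}
There is no computable function $g$ such that every matching $M$ with $sat_<(n,M)=O(1)$ satisfies $sat_<(n,M)\le g(|V(M)|)$ for all large $n$.
\end{cor}
\begin{proof}
Deleting all but two isolated vertices of an optimal host would give a witness on at most $2g(|V(M)|)+2$ vertices. A finite search would then decide boundedness, contradicting Theorem \ref{thm:main}.
\end{proof}

The idea of the proof of Theorem \ref{thm:main} is as follows. We force a host to have no large rainbow of certain edges in a region next to an isolated vertex $v$. Viewed as points of the plane, these edges then lie on the graphs of a fixed number of increasing functions. The copy of $M$ created by adding $vw$ certifies that these functions satisfy some inequalities near $w$. The inequalities, taken over all $w$, describe a halting computation.

\subsection{Counter machines and inequalities}

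Let $\GG$ be the group of increasing bijections of $\mathbb R$. A \emph{condition} is a formula built with $\wedge$ and $\vee$ from strict inequalities $u(x)<u'(x)$, where $u,u'$ are possibly empty words in symbols $g_1,\dots,g_r$ and their inverses. Words are read as compositions.

\begin{defi}
A \emph{system} is a triple $(\Theta_0,\Theta_1,\Psi)$ of conditions. A \emph{solution} consists of $g_1,\dots,g_r\in\GG$ and reals $x_0<x_1$ such that $\Theta_0(x_0)$ and $\Theta_1(x_1)$ hold, and $\Psi$ holds on $[x_0,x_1]$. The solution is \emph{good} if in addition
\begin{itemize}
\item $\Psi$ holds on all of $\mathbb R$,
\item $g_i(x)>x$ for all $i$ and $x$, and
\item there is $\xi<x_0$ with $u(\xi)\ge\xi$ for every suffix $u$ of a word of $\Psi$.
\end{itemize}
\end{defi}

That inequalities between increasing maps can encode computations is known from the word problem for lattice-ordered groups \cite{gg}. We need the following version, which we prove directly.

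\begin{lem}\label{lem:system}
From a two-counter machine one can compute a system with the following properties. If the system has a solution, then the machine halts. If the machine halts, then the system has a good solution.
\end{lem}
\begin{proof}
We use symbols $s,c_1,c_2,d_1,d_2$, and a symbol $p_q$ for each state $q$. For the rule belonging to $(q,J)$ let $S_{q,J}(x)$ be the conjunction of the following inequalities, where $j=1,2$:
\begin{gather*}
s(x)>x,\qquad p_{q'}s^2(x)>s^3(x),\\
c_js^2(x)>s^{2+\Delta_j}c_j(x),\qquad d_js^2(x)<s^{2+\Delta_j}d_j(x),\\
c_j(x)<s(x)\ \text{ if }j\in J,\qquad d_j(x)>s(x)\ \text{ if }j\notin J.
\end{gather*}
Put
\[\Psi(x)=\bigwedge_{q\text{ non-halting}}\Big(p_q(x)<s(x)\ \vee\ \bigvee_J S_{q,J}(x)\Big).\]
Let $\Theta_0(x)$ say that $s(x)>x$, $p_{q_0}(x)>s(x)$, $c_j(x)>x$ and $d_j(x)<s(x)$ for $j=1,2$. Let $\Theta_1(x)$ say that $s(x)<x$. Denote the state and the counters at time $t$ by $q(t)$ and $n_j(t)$.

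Suppose that there is a solution but the machine runs forever. The sequence $s^i(x_0)$ is strictly increasing and stays below $x_1$. Put $z_t=s^{2t}(x_0)$. We claim that
\[p_{q(t)}(z_t)>s(z_t),\qquad c_j(z_t)>s^{n_j(t)}(z_t),\qquad d_j(z_t)<s^{n_j(t)+1}(z_t).\]
For $t=0$ this follows from $\Theta_0$. If it holds for $t$, then $\Psi(z_t)$ gives $S_{q(t),J}(z_t)$ for some $J$. For $j\in J$ we get $s^{n_j(t)}(z_t)<s(z_t)$, so $n_j(t)=0$. For $j\notin J$ we get $s(z_t)<s^{n_j(t)+1}(z_t)$, so $n_j(t)>0$. Thus $(q(t),J)$ is the rule that the machine applies, and the other inequalities give the claim for $t+1$.

The limit $z$ of the $z_t$ lies in $[x_0,x_1]$ and satisfies $s(z)=z$. Some state $q$ occurs infinitely often, so $p_q(z)\ge s(z)$ by continuity. Hence $\Psi(z)$ fails, a contradiction.

Now suppose that the machine halts at time $\tau$. Let $x_0=0$ and $\xi=-1$. Choose $s\in\GG$ with $s(x)=x+1$ for $x\le3\tau+10$ and $s(x_1)<x_1$ for some larger $x_1$. Take $0<\varepsilon_0<\dots<\varepsilon_\tau<1/8$ and let $I_t=[2t-\varepsilon_t,2t+\varepsilon_t]$. On $I_t$ put
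\[c_j(x)=x+n_j(t)+\tfrac12+\varepsilon_t,\qquad d_j(x)=x+n_j(t)+\tfrac12-\varepsilon_t.\]
A counter drops by at most one in a step, so these maps extend to members of $\GG$ fixing $-1$. Let $p_q=s\pi_q$, where $\pi_q\in\GG$ moves every point by at most one, $\pi_q(x)>x$ in the interior of each $I_t$ with $q(t)=q$, and $\pi_q(x)<x$ outside these intervals.

For $t<\tau$ and $x\in I_t$, the point $x+2$ is interior to $I_{t+1}$, and substitution shows that the condition of the rule applied at time $t$ holds at $x$. So $\Psi$ holds everywhere. Also $\Theta_0(x_0)$ and $\Theta_1(x_1)$ hold. Each map $a$ chosen so far has $a(\xi)\ge\xi$, and $\Psi$ contains no inverses.

Finally, replace each symbol $a$ in the system by $b_2^{-1}b_1$, with two new symbols $b_1,b_2$. A solution of the new system gives one of the old system. In the other direction take $b_1(x)=\max(a(x),x)+1$ and $b_2=b_1a^{-1}$. Both maps exceed the identity, and the solution above becomes good.
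\end{proof}

\subsection{Diagrams}

Fix this system, with symbols $g_1,\dots,g_r$, and put $k=r+2$. Given $f=(f_0,\dots,f_r)\in\GG^{r+1}$, we evaluate conditions with $g_i=f_{i-1}^{-1}f_i$.

\begin{defi}
A \emph{bundle} consists of $r+1$ points of the plane with colors $0,\dots,r$, whose abscissas decrease and whose ordinates increase with the color. A \emph{diagram} is a finite union of bundles in which all abscissas are distinct, all ordinates are distinct, and no $k$ points form a decreasing sequence. Two points $\alpha,\beta$ of the diagram, consecutive from left to right, are marked. The open interval between their abscissas is the \emph{gap}.

A \emph{realization} of a diagram on $f$ is a placement of its points which preserves both coordinate orders and puts the points of color $i$ on the graph of $f_i$.

A diagram is \emph{valid} if $\Psi$ holds throughout the gap in every realization on every $f$. A valid diagram is \emph{initial} if it has points $\gamma_0,\gamma_1$, in this order and both to the right of $\alpha$, such that in every realization $\Theta_0$ holds at the abscissa of $\gamma_0$ and $\Theta_1$ holds at the abscissa of $\gamma_1$.
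\end{defi}

We identify diagrams that have the same colors, marks and coordinate orders. Let $\ell$ be the total length of the three conditions and let $K=(r+1)(2\ell+4)$. From now on diagrams have at most $K$ points, so there are finitely many of them.

It is decidable whether a diagram is valid or initial, by the method of Holland and McCleary \cite{hm}. Indeed, a violation involves only boundedly many reals: the coordinates of a realization, the argument of the condition, and the intermediate values of its words. Every finite increasing partial map extends to a member of $\GG$. So it suffices to try all weak orderings of these reals.

\begin{lem}\label{lem:diagram}
Take a good solution, let $f_0$ be the identity and let $f_i=f_{i-1}g_i$. Some initial diagram has a realization on $f$ whose gap contains $\xi$. For every $x>\xi$, some valid diagram has a realization on $f$ whose gap contains $x$ and whose points all lie to the right of $\xi$.
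\end{lem}
\begin{proof}
Suppose that a condition $\Phi$ holds at $x$, and consider one of its inequalities $u(x)<u'(x)$ which is true at $x$. Write $u=h_m\cdots h_1$, where the letter $h_j$ equals $f_{b_j}^{-1}f_{a_j}$. Choose points $A_j$ on the graph of $f_{a_j}$ and $B_j$ on the graph of $f_{b_j}$, colored accordingly. Take $A_1$ slightly to the right of $x$, $B_j$ slightly above $A_j$, and $A_{j+1}$ slightly to the right of $B_j$. If $u$ is empty, take a single point on a graph slightly to the right of $x$. Do the same for $u'$ with left and below. By continuity we can keep the last point chosen for $u$ to the left of the last point chosen for $u'$.

Now place these points, with the same coordinate orders, on the graphs of any other tuple. Let $x'$ have the same position among their abscissas as $x$ had. By monotonicity, $u(x')$ is to the left of the last point for $u$, and $u'(x')$ is to the right of the last point for $u'$. Hence $u(x')<u'(x')$. Doing this for all the true inequalities gives points that force $\Phi(x')$.

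For the valid diagram apply this to $\Psi$ at $x$, and add a point close to $x$ on each side of it. For the initial diagram do the same at $\xi$. Then also apply the construction to $\Theta_0$ at $x_0$ and to $\Theta_1$ at $x_1$, and add points $\gamma_0,\gamma_1$ of color $0$ with abscissas $x_0,x_1$. In either case we have at most $2\ell+4$ points.

As $f_0<f_1<\dots<f_r$, each point extends to a bundle on the graphs with almost equal abscissas. With generic choices the coordinates are distinct and no abscissa equals $x$ (resp.\ $\xi$). Mark the nearest point on each side of this number. There is no decreasing sequence of $k$ points, since all points lie on $k-1$ increasing graphs. Finally, for $x>\xi$ every abscissa is arbitrarily close to a number $u(x)>u(\xi)\ge\xi$, where $u$ is a suffix of a word of $\Psi$.
\end{proof}

\subsection{The forbidden matching}

We represent each point of a diagram $P$ by a \emph{data edge}. Let $X_P^-$ list the left endvertices, by increasing abscissa, up to that of $\alpha$. Let $X_P^+$ list the remaining left endvertices in the same way. Let $Y_P$ list the right endvertices by increasing ordinate. Let $U$ and $U'$ be the left and right endvertices of a $k$-rainbow, called the \emph{frame}. Define the matchings
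\begin{align*}
C&=U\ L_3\ U',\\
T_P&=[\ L_1\ X_P^-\ ]\ X_P^+\ L_3\ Y_P &&\text{for $P$ valid},\\
D_P&=[\ U\ X_P^-\ ]\ X_P^+\ L_2\ U'\ L_3\ Y_P &&\text{for $P$ initial}.
\end{align*}
Here the two brackets are the endvertices of one more edge, the \emph{special edge}. Note that a bundle becomes an $(r+1)$-rainbow with color $0$ innermost.

Let $R$ be the concatenation of $L_2$ and all the $T_P$ and $D_P$. Let $B_1,\dots,B_m$ list $L_1$, $C$ and all the $T_P$ and $D_P$, and put $N=20+\sum_i|V(B_i)|$.

The \emph{core} is the matching on $\{1,\dots,2N\}$ with edges $\{i,N+i\}$ for $i\le N-3$, and
\[\{N-2,2N-1\},\quad\{N-1,2N\},\quad\{N,2N-2\}.\]
Each of its edges crosses all but at most two of the others. It has no non-trivial rotational symmetry, since $\{N,2N-2\}$ is its unique cyclically shortest edge.

We obtain $M$ from the core by the following insertions.
\begin{itemize}
\item For each $i$, insert $B_i$ between the core vertices $i+1$ and $i+2$. This place is the \emph{slot} of $B_i$.
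\item Insert $R$ between the core vertices $N$ and $N+1$.
\item Insert $R$ before the core vertex $1$, and add an edge $e'$ whose endvertices enclose exactly this $R$ and the vertex $1$.
\item Insert $R$ after the core vertex $2N$, and add an edge $e''$ whose endvertices enclose exactly the vertex $2N$ and this $R$.
\end{itemize}
The \emph{blocks} of $M$ are the contents of the slots and the matchings $L_1,T_P,D_P$ from which the three copies of $R$ are concatenated. The construction gives the following.

\begin{obs}\label{obs:arc}
Let $p,q$ be the endvertices of an edge of $M$, in either order, and consider the open clockwise arc from $p$ to $q$. This arc contains $R$, unless $p<q$ and the edge belongs to a block. In the latter case the arc contains
\begin{itemize}
\item no edge, if $pq$ is a minedge or the special edge of some $D_P$;
\item exactly one edge, if $pq$ is the special edge of some $T_P$;
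\item a copy of $L_2$, otherwise.
\end{itemize}
\end{obs}

\subsection{From a host graph to a computation}

\begin{lem}\label{lem:sound}
If $sat_<(n,M)=O(1)$ or $sat_\ca(n,M)=O(1)$, then the system has a solution.
\end{lem}
\begin{proof}
Take a saturating host $H$ with two consecutive isolated vertices $v,v+1$. Its vertices are consecutive integers, and in the cyclic case we number them clockwise starting from $v$. For every $w>v$, fix a copy of $M$ in $H+vw$, the \emph{copy at $w$}. It maps an edge $pq$ of $M$ to $vw$, with $p$ mapped to $v$, and it maps the arc from $p$ to $q$ into $H(v,w)$.

Suppose that $p<q$ and that $pq$ lies in $B$, where $B$ is a block or a minedge of $M$. Call the image of the vertex following $B$ the \emph{reach} of $(w,B)$. The reach $\rho$ is larger than $w$, and
\begin{equation}\label{eq:reach}
H(v,\rho)\text{ avoids }B.
\end{equation}
Indeed, a copy of $B$ there, together with the image of the rest of $M$, would be a copy of $M$ in $H$. This refines the replacement argument used for minedges in \cite{bk}.

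\smallskip
\emph{Step 1: a region avoiding $C$.} In the copy at $v+1$ the edge $pq$ is a minedge. So we can take the largest reach $\rho$ of a pair $(w,B)$ with $B\ne C$. Put $H'=H(v,\rho)$. By \eqref{eq:reach}, $H'$ avoids $R$. By Observation \ref{obs:arc}, the copy at $\rho$ therefore has $p<q$ with $pq$ in a block. By the maximality of $\rho$ this block is $C$. Using \eqref{eq:reach} again, $H'$ avoids $C$.

A special edge starts at the first vertex of its block. Hence, whenever $p<q$ and $pq$ is special in the copy at some $w$, all other edges of that block are mapped into $H'$.

\smallskip
\emph{Step 2: only special edges are used.} Let $b$ be the largest reach of a pair $(w,B)$ in which $B$ is a minedge. Then $H(v,b)$ has no edges, and $pq$ is not a minedge in the copy at any $w\ge b$ with $p<q$. By Observation \ref{obs:arc}, in the copy at $b$ the edge $pq$ is the special edge of $D_{P_0}$ for some initial diagram $P_0$. In this copy $U$ lies before $b$. Let $z$ be the image of the last vertex of $X_{P_0}^+$.

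No edge of $H$ has both ends in $[b,z]$, since together with the frame and the $L_2$ of $D_{P_0}$ it would form $C$ in $H'$. As $H(v,b)$ has no edges either, $H(v,z)$ avoids $L_2$. Observation \ref{obs:arc} now shows that for every $w\in[b,z]$, the copy at $w$ has $p<q$ and $pq$ is special. So the data edges of some valid diagram appear in $H'$, with $w$ strictly between the left ends of its two marked edges.

\smallskip
\emph{Step 3: the functions.} Call an edge of $H'$ \emph{heavy} if it covers a copy of $L_3$. Its \emph{level} is the largest $i$ such that it is the outermost edge of an $(i+1)$-rainbow of heavy edges. This is the partition into queues of Heath and Rosenberg \cite{hr}. As $H'$ avoids $C$, the levels lie in $\{0,\dots,r\}$. Each data edge found in Step 2 lies in a bundle, which is an $(r+1)$-rainbow of heavy edges. So its level equals its color.

Regard the edges of level $i$ as points $(x,y)$ with $x<y$, and list them lexicographically. None of them covers another, so both coordinates increase weakly. Move the $j$th point by $(j\varepsilon,j\varepsilon)$, where $\varepsilon>0$ is so small that all shifts are below $1/2$. Now both coordinates increase strictly, so the points lie on the graph of some $f_i\in\GG$.

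Strict inequalities between coordinates are preserved. Thus every diagram found in Step 2 is realized on $f=(f_0,\dots,f_r)$, and the gap of the diagram at $w$ contains $[w-\frac12,w+\frac12]$. Hence $\Psi$ holds on $[b-\frac12,z+\frac12]$. This interval contains the abscissas of the points $\gamma_0,\gamma_1$ of $P_0$, which serve as $x_0$ and $x_1$.
\end{proof}

\subsection{From a computation to a witness}

\begin{lem}\label{lem:complete}
If the system has a good solution, then $M$ has a witness which avoids $M$ cyclically.
\end{lem}

As in \cite{b1,b2,bk}, the witness is a union of copies of $M$ that each miss one edge. We first build its central part $Z$, which deals with the blocks.

By Lemma \ref{lem:diagram}, realize an initial diagram $P_0$ on $f$ with $\xi$ in its gap. Let $\eta$ be the right end of this gap, and let $\zeta$ exceed all abscissas of $P_0$. By the same lemma and compactness, there are valid diagrams $P_1,\dots,P_t$, realized on $f$ to the right of $\xi$, whose gaps cover $[\eta,\zeta]$. Increasing $\zeta$ slightly, we may assume that it is not an abscissa of any of their points.

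Take a vertex for each abscissa and a vertex for each ordinate occurring in $P_0,\dots,P_t$, and a data edge for each point. Let $X_1,X_2,X_3$ list the abscissas below $\xi$, between $\xi$ and $\zeta$, and above $\zeta$. Let $Y$ list the ordinates. Thus $X_1=X^-_{P_0}$ and $\eta\in X_2$. Let $C^-$ be $C$ without its outermost edge. The vertices of $Z$ are
\[a_3\ R\ a_2\ C^-\ a_1\ \bar U\ \bar X_1\ v\ U\ X_1\ b_1\ X_2\ W\ X_3\ L_3\ Y\ b_2\ R\ b_3,\]
where
\[W=L_2\ u_1\ L_1\ u_2\ u_3\cdots u_k\]
and lower case letters denote single vertices. Besides the edges of the displayed matchings, $Z$ has
\begin{itemize}
\item the data edges;
\item a duplicate of each data edge starting in $X_1$, with its left end moved to the corresponding vertex of a copy $\bar X_1$ of $X_1$;
\item a $k$-rainbow from $U$ to $\{u_1,\dots,u_k\}$, and another from $\bar U$ to the same vertices (the two frames);
\item the edge $e_0$ from $v+1$, the first vertex of $U$, to $b_1$.
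\end{itemize}

\begin{claim}\label{claim:center}
In each row of the following table, $Z(a,b)$ avoids $B$, but $Z(a,b)+vw$ contains $B$ for every listed $w\neq v$. Moreover, no edge of $Z$ covers a copy of $R$.
\[\begin{array}{c|c|c}
B&(a,b)&w\\ \hline
L_1&(a_1,b_1)&a_1<w<b_1\\
D_{P_0}&(a_2,b_2)&a_2<w\le a_1\ \text{ or }\ b_1\le w<\eta\\
T_{P_i}\ (1\le i\le t)&(v-1,b_2)&w\in X_2\cup W\text{ in the gap of }P_i\\
C&(v-1,b_3)&u_k<w<b_3\\
C&(a_3,v+1)&a_3<w\le a_2
\end{array}\]
Here the vertices of $W$ are regarded as located at $\zeta$.
\end{claim}
\begin{proof}
The first row is clear. We find the copies for the other rows. In $D_{P_0}$ the new edge is the special edge, and we use $\bar U\bar X_1$ if $w<v$ and $UX_1$ if $w>v$. In $T_{P_i}$ the new edge is special and $e_0$ serves as $L_1$. In $C$ the new edge is outermost. For $w>v$ the rest of $C$ consists of the outer $k-1$ frame edges from $U$ and the three minedges of $W$. For $w<v$ it is $C^-$. It remains to check avoidance.

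\emph{Second row.} Each frame edge of $D_{P_0}$ covers $L_2$, is followed by $L_3$, and is crossed by another edge. In $Z(a_2,b_2)$ only the edges of the two frames can have all three properties. So the frame of a copy of $D_{P_0}$ uses all of $u_1,\dots,u_k$, and its outermost edge starts at the first vertex of $U$ or of $\bar U$. The special edge crosses this edge from the left, so it starts in $\bar U\bar X_1$. It must also end before $u_1$, and there is no such edge.

\emph{Third row.} The special edge of $T_{P_i}$ covers an edge and is followed by $L_3$. In $Z(v-1,b_2)$ it must therefore be a frame edge. Such an edge does not cover $e_0$, so every edge it covers ends in $W$. Hence $X_{P_i}^-$ is mapped into $W$. But the edges starting in $W$ join consecutive vertices and cannot serve as data edges.

\emph{Last two rows.} A copy of $C$ requires a $k$-rainbow of heavy edges, that is, of edges covering $L_3$. In $T_P$ and $D_P$ only data edges are heavy, so $R$ avoids $C$. Clearly $C^-$ avoids $C$, which settles the last row. Outside $R$, the heavy edges of $Z(v-1,b_3)$ are the data edges and the outer $k-1$ frame edges. A frame edge and a data edge do not cover each other here. The data edges come from $k-1$ increasing graphs, so they contain no $k$-rainbow.

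Finally, every edge of $Z$ lies either in one of the two displayed copies of $R$ or in $Z(a_2,b_2)$, which avoids $D_{P_0}$. So no edge covers $R$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:complete}]
We add \emph{layers} to $Z$ one at a time. For each row of the table, counting each $T_{P_i}$ separately, take a copy of $M$ with the slot of $B$ emptied. Identify the two core vertices bounding this slot with $a$ and $b$. The vertices before this pair form the \emph{left part} of the layer, and we put them to the left of everything built so far. The vertices after the pair form the \emph{right part}, and we put them to the right of everything.

We add two more layers in the same way. For the first, delete $e'$ and the first $R$ from $M$, and identify the core vertices $1,2$ with $v-1,v+1$. For the second, delete $e''$ and the last $R$, and identify the core vertices $2N-1,2N$ with $v-1,v+1$. Let $H$ be the resulting graph. No new edge has both ends in $Z$, and $v$ is isolated.

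If $a_3<w<b_3$, then $w$ is listed in the table, and Claim \ref{claim:center} completes the corresponding layer to a copy of $M$ in $H+vw$. If $w\le a_3$, then $wv$ and the left copy of $R$ in $Z$ complete the layer missing $e'$. The case $w\ge b_3$ is symmetric.

Assume that $H$ contains a cyclic copy of $M$, and consider the images of the $N$ core edges. A core edge has a copy of $R$ on both sides, so its image is not an edge of $Z$. It crosses at least $N-3$ edges, while a non-core edge of a layer crosses either a single edge or only edges of its own block. Hence all the images are core edges of layers.

The layers meet $Z$ in only eight vertices. So at least $N-8$ images avoid $Z$; call them \emph{outer}. Outer images from different layers do not cross, because the layers are nested. Any two outer images are crossed by a common third one, since each misses at most two of the others. So all outer images belong to one layer $\Lambda$.

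An edge of another layer has no end in the left or right part of $\Lambda$. It can therefore cross an outer image only if that image joins the two parts, and at most $m$ core edges of $\Lambda$ do so. But every non-outer image crosses at least $N-10>m$ outer images. Thus the core of $M$ is mapped onto the core of $\Lambda$.

The core has no rotational symmetry, so each core vertex is mapped to its own copy in $\Lambda$. If $\Lambda$ comes from the table, this puts $B$ into $Z(a,b)$, contradicting Claim \ref{claim:center}. Otherwise an end of $e'$ or $e''$ is mapped to the isolated vertex $v$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The system, its valid and initial diagrams, and hence $M$ are computable from the machine. If the machine halts, both functions are bounded by Lemmas \ref{lem:system}, \ref{lem:complete} and \ref{lem:witness}. Otherwise neither is bounded, by Lemmas \ref{lem:system} and \ref{lem:sound}, and so both are linear by the dichotomy of \cite{bk}.
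\end{proof}

\section{Saturation of random matchings}\label{sec:random}

Nested layers also give the counterpart of Geneson's theorem \cite{gen}.

\begin{thm}
Let $M$ be a uniformly random ordered matching with $k$ edges. With probability tending to $1$ as $k\to\infty$, we have $sat_<(n,M)=O(1)$ if and only if $M$ has a minedge. In particular, the probability that $sat_<(n,M)=O(1)$ tends to $1-1/e$.
\end{thm}
\begin{proof}
Write $l(h)<r(h)$ for the ends of an edge $h$, and call $r(h)-l(h)$ its length. Any $j$ given disjoint pairs are all edges with probability $(1+o(1))(2k)^{-j}$. By the method of moments, the number of edges whose length lies in a fixed finite set $S$ is asymptotically Poisson with mean $|S|$ (see also \cite{acan}). So a minedge exists with probability tending to $1-1/e$. Without a minedge the saturation function is linear \cite{bk}.

Put $t=\lceil\log^2k\rceil$. With probability tending to $1$ the following hold.
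\begin{enumerate}
\item[(i)] Some edge $f$ has length $d$ with $2\le d\le\log k$.
\item[(ii)] For every interval $J$ with $t\le|J|\le2k-t$, more than $3\log k$ edges have exactly one end in $J$.
\item[(iii)] At most $t^3$ edges are \emph{close} to another edge, meaning that their left ends and their right ends both differ by at most $2t$.
\item[(iv)] No edge has both ends within distance $t^4$ of $\{1,2k\}$. If an edge $h$ has length at most $\log k$ or contains $1$ or $2k$, then no other edge has both ends within distance $t^4$ of $S_h=\{1,l(h),r(h),2k\}$.
\end{enumerate}
Indeed, (i) follows from the Poisson limit. For (ii), take the smaller of $J$ and its complement, and reveal one by one the partners of $\lfloor t/2\rfloor$ of its still unmatched vertices. Each partner is on the other side with conditional probability at least $1/3$. By Chernoff's bound, each of the $O(k^2)$ intervals fails with probability $e^{-\Omega(t)}$. The expected number of close pairs is $O(t^2)$, which gives (iii). The expected number of violations of (iv) is $O(t^8\log k/k)$.

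Assume (i)--(iv) and that $M$ has a minedge. Start with $Z=\{-d,\dots,d\}$ and $v=0$. Add the following five layers in this order. Each is a copy of $M$ without the two ends of an edge $h$.
\begin{enumerate}
\item $h$ is a minedge, and $l(h)-1,r(h)+1$ are placed at $-d,d$.
\item $h$ contains $1$, and $r(h)\pm1$ are placed at $\pm1$.
\item $h$ contains $2k$, and $l(h)\pm1$ are placed at $\pm1$.
\item $h=f$, and $l(f)+i$ is placed at $i$ for $i=-1$ and $1\le i<d$.
\item $h=f$, and $r(f)-i$ is placed at $-i$ for $i=-1$ and $1\le i<d$.
\end{enumerate}
As before, the other vertices of a layer go to the left and to the right of everything built so far. Call the result $H$. By (iv), $Z$ spans no edge.

Adding $vw$ completes layer 1 if $-d<w<d$. It completes layer 4 if $w\ge d$ precedes the right part of layer 4, and layer 3 if $w$ follows the right part of layer 3. This covers all $w>v$. Layers 5 and 2 deal with the left side in the same way.

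Suppose that $\varphi$ embeds $M$ in $H$. For $0\le i\le5$, let $J_i$ be the interval of vertices mapped into the union of $Z$ and the first $i$ layers. The image of an edge leaving $J_i$ meets $Z$, so there are at most $2d+1\le3\log k$ such edges. By (ii), $|J_i|<t$ or $|J_i|>2k-t$. Hence, for some layer $\Lambda$, all but at most $2t$ vertices are mapped into $\Lambda\setminus Z$. Let $h$ be the missing edge of $\Lambda$. Call a vertex of $M$ \emph{fixed} if it is mapped to its own copy in $\Lambda$.

Since $\varphi$ is increasing, a vertex $x$ mapped into $\Lambda\setminus Z$ goes to the copy of a vertex within distance $2t$ of $x$. So by (iii) at most $4t+2t^3$ vertices are not fixed. Every maximal interval of non-fixed vertices comes within distance $d+2$ of $S_h$. Otherwise the copies of its vertices and of its two fixed neighbors would be consecutive in $H$, forcing it to be fixed. Thus all vertices farther than $t^4$ from $S_h$ are fixed.

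By (iv), every edge other than $h$ has such an end. The copy of this end has degree one in $H$, so the other end is fixed too. Consequently $h$ is mapped inside $Z$ if $\Lambda$ is layer 1, and to an edge at $v$ otherwise. Both are impossible, so $H$ is a witness.
\end{proof}

\section{Ordered versus cyclic saturation}\label{sec:cyclic}

\begin{thm}
Let $M$ be the matching with edges
\[\{1,3\},\ \{2,13\},\ \{12,14\},\ \{4,6\},\ \{5,8\},\ \{7,9\},\ \{10,11\}.\]
Then $sat_<(n,M)=O(1)$ and $sat_\ca(n,M)=\Theta(n)$.
\end{thm}
\begin{proof}
Define $H$ on $\{1,\dots,25\}$ as the union of three edge sets:
\begin{itemize}
\item the edges of $M$ other than $\{12,14\}$, shifted by $1$;
\item the edges of $M$ other than $\{1,3\}$, shifted by $10$;
\item $\{1,5\},\{2,24\},\{15,25\},\{6,8\},\{7,10\},\{9,11\}$.
\end{itemize}
The vertex $v=13$ is isolated. The edge $vw$ completes the first set to $M$ if $w\ge15$, the second if $w\le11$, and the third if $w\in\{12,14\}$.

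In an ordered copy of $M$ in $H$, the image of $\{2,13\}$ has at least ten non-isolated vertices between its ends, so it is $\{2,24\}$. Then $\{1,3\}$ and $\{12,14\}$ are mapped to $\{1,5\}$ and $\{15,25\}$. The vertices $4,\dots,11$ must therefore be mapped to $6,\dots,12,14$. But $\{12,14\}$ is not an edge of $H$. So $H$ is a witness.

Cyclically, $M$ is a concatenation of three blocks: a single edge and two copies of $\Gamma_3$, the matching with edges $\{1,3\},\{2,5\},\{4,6\}$. Suppose that a large cyclic saturating host $H$ has an isolated vertex $v$, and number its vertices from $v$. We use the terminology of Lemma \ref{lem:sound}.

For the copy at $w$ there are two cases. If the arc from $p$ to $q$ stays inside a block, then by \eqref{eq:reach} its reach $\rho>w$ is such that $H(v,\rho)$ avoids $\Gamma_3$. Otherwise the arc contains the other two blocks, and $H(v,w)$ contains $\Gamma_3$. The first case occurs for $w=v+1$. When $w$ is the largest reach, neither case is possible. So there is no isolated vertex, and $sat_\ca(n,M)=\Theta(n)$ by the dichotomy.
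\end{proof}

\section{Discussion}\label{sec:discussion}

By Theorem \ref{thm:main}, effective characterizations can exist only for restricted classes of matchings. The linked matchings of \cite{bk} remain a natural candidate, and we do not settle that case.

Another natural restriction is to bound the interval chromatic number, the least number of independent intervals that partition the vertex set. Apart from the single edge, matchings with interval chromatic number two have linear $sat_<$ by \cite{bk}. In our construction this parameter grows with the machine.

\begin{prob}
Is it decidable whether a matching with interval chromatic number three has bounded saturation function?
\end{prob}

Our proof relies on blocks that are not crossed by the rest of the matching.

\begin{prob}
Is boundedness decidable for matchings in which the edges other than the minedges have a connected crossing graph?
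\end{prob}

\end{document}
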